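\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{label=\rm{(\arabic*)}, ref=(\arabic*)}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CX}{\mathcal{C}_1^X(G)}
\newcommand{\tr}{\mathsf{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qu}[thm]{Question}

\title[Solvable subgroups of bireversible groups and commensurators]{On the distortion of solvable subgroups in bireversible groups and commensurators}
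\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Cayley graph of a finitely generated group $G$, and let $\mathcal{C}_1^X(G)$ be the stabiliser of the identity vertex in the commensurator of $G$ in $\mathrm{Aut}(X)$.
Francoeur proved that cyclic subgroups are undistorted in $\mathcal{C}_1^X(G)$ and in groups generated by bireversible automata.
We make this uniform, with a sharp constant, and show that every solvable subgroup of finite rank of these groups is virtually abelian and undistorted.
The condition on the rank is optimal: we construct bireversible automata whose groups contain lamplighter groups with distortion exceeding any prescribed polynomial.
We also describe the polycyclic subgroups of the whole commensurator, and prove that no non-trivial torsion-free solvable group is generated by a bireversible automaton.
\end{abstract}

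\maketitle

\section{Introduction}

Consider a finitely generated group $G$ and one of its Cayley graphs $X$.
Left multiplication makes $G$ a uniform lattice in the locally compact group $\Aut(X)$, and its commensurator factorises as
\[\Comm_{\Aut(X)}(G)=G\,\CX,\]
where $\CX$ consists of the commensurating automorphisms that fix the identity vertex.
While the first factor is arbitrary, the second is subject to restrictions that depend neither on $G$ nor on $X$.

When $G$ is free and $X$ is its oriented Cayley tree, Macedo\'nska, Nekrashevych and Sushchansky \cite{MNS} identified the elements of $\CX$ with the transformations defined by bireversible automata.
Francoeur \cite{Fra25} extended this description to all $G$ and $X$.
Thus, the groups $\CX$, taken together, have the same finitely generated subgroups as the groups generated by bireversible automata, or \emph{bireversible groups}.

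Among bireversible groups, one finds free groups and infinite Kazhdan groups \cite{GM}, the lamplighter groups $B\wr\Z$ with $B$ non-trivial, finite and abelian \cite{Fra23}, and other metabelian groups coming from function fields \cite{CV,Koc}.
Obstructions are scarce.
A bireversible group with an element of infinite order has exponential growth \cite{Kli}, and even contains a free monoid of rank two \cite{FM}.
Francoeur \cite{Fra25} excluded several families of lattices and hyperbolic groups, and Kochloukova \cite[Proposition 0.3]{Koc} recently observed that infinite polycyclic groups are not bireversible.
These results concern the whole group generated by the automaton.
The main restriction on its subgroups is the theorem of Francoeur \cite{Fra25} that cyclic subgroups of bireversible groups, and of $\CX$, are undistorted.
As reported there, Caprace and Le Boudec had an earlier, unpublished proof of the statement for $\CX$.

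The purpose of this article is to find out how far that theorem extends among solvable subgroups.
It does not formally imply anything about the distortion of abelian subgroups of higher rank, since there are groups $\Z^r\rtimes\Z$ in which $\Z^r$ is distorted although no cyclic subgroup is (see \cite{Con,But}).
Our first result is a bound that is uniform over all elements of the group.

\begin{thmA}[Theorem \ref{thm:uniform}]\label{A}
Let $\M$ be a bireversible automaton with state set $Q$, whose connected components have at most $\kappa\geq2$ states.
Every element $g$ of infinite order in the group generated by $\M$ satisfies
\[|g^n|_Q\geq\frac{n}{\log_2\kappa}\qquad\text{for all }n\in\N.\]
The constant is optimal whenever $\kappa$ is a power of $2$.
\end{thmA}

The same uniformity leads to a dichotomy for solvable subgroups.
Recall that a group has \emph{finite rank} if, for some $r$, all its finitely generated subgroups can be generated by $r$ elements.

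\begin{thmA}[Theorem \ref{thm:solvable}]\label{B}
Let $P$ be a virtually solvable subgroup of a bireversible group or of $\CX$.
Then either $P$ is finitely generated, virtually abelian and undistorted, or $P$ contains a direct sum of infinitely many copies of a non-trivial cyclic group.
In particular, the first alternative holds whenever $P$ has finite rank.
\end{thmA}

One would like to remove the second alternative and to conclude that all finitely generated solvable subgroups are undistorted.
We show that this is false, already for the smallest solvable groups of infinite rank.

\begin{thmA}[Theorem \ref{thm:lamplighter} and Proposition \ref{prop:infiniteRank}]\label{C}
For every prime $p$ and every $D\geq1$, there is a bireversible group containing a copy of $C_p\wr\Z$ whose distortion is at least $n^D$.
This group also contains a free abelian group of infinite rank.
\end{thmA}

By a theorem of Kropholler, it follows that the groups of finite rank form the largest section-closed class of finitely generated solvable groups to which Francoeur's theorem extends (Corollary \ref{cor:threshold}).

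We can also dispense with the assumption that the subgroup fixes a vertex.
The whole commensurator contains $G$, so it may well have distorted cyclic subgroups, but $G$ turns out to be the only source of distortion.

\begin{thmA}[Theorem \ref{thm:fullCommensurator}]\label{D}
Every virtually polycyclic subgroup of $\Comm_{\Aut(X)}(G)$ is virtually contained in a direct product $K\times Z$, with $K\leq G$ polycyclic and $Z\leq\CX$ free abelian of finite rank.
Moreover, all cyclic (respectively finitely generated abelian, polycyclic) subgroups of $\Comm_{\Aut(X)}(G)$ are undistorted if and only if the same holds in $G$.
\end{thmA}

Finally, for solvable groups that are themselves bireversible, we obtain a restriction with no hypothesis on the rank.

\begin{thmA}[Theorem \ref{thm:normal} and Corollary \ref{cor:solvableBir}]\label{E}
Locally nilpotent normal subgroups of bireversible groups are torsion groups.
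Every infinite virtually solvable bireversible group contains an infinite elementary abelian $p$-group for some prime $p$.
\end{thmA}

This contains Kochloukova's observation, and also excludes $\Z\wr\Z$ and the free solvable groups.
It allows us to replace nilpotent groups by solvable groups of finite rank in Francoeur's criterion for the local finiteness of $\CX$ (Corollary \ref{cor:locallyFinite}).

Our positive results rest on the fact that Willis's scale \cite{Wil94} is an integer, whereas \cite{Fra25} relies on the combinatorial arguments of \cite{FM}.
We have not seen the proof of Caprace and Le Boudec, which may overlap with our Section \ref{sec:cyclic}.
Deducing the structure of solvable subgroups from a lower bound on translation lengths is a well-established method \cite{GS,Con,Bes,But}.
The construction behind Theorem \ref{C} uses commutators to compute with registers whose initial content is unknown, an idea of Barrington \cite{Bar} and of Ben-Or and Cleve \cite{BC}.

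\subsection*{Organisation of the article}
Section \ref{sec:prelim} contains the background on automata, the scale and length functions.
We prove Theorem \ref{A} in Section \ref{sec:cyclic}, and Theorems \ref{B} and \ref{D} in Section \ref{sec:solvable}.
Section \ref{sec:lamplighter} is devoted to the examples of Theorem \ref{C}, and Section \ref{sec:normal} to Theorem \ref{E}.

\section{Preliminaries}\label{sec:prelim}

We write $\N=\{0,1,2,\dots\}$ and $[x,y]=xyx^{-1}y^{-1}$.
All groups act on the left.

\subsection{Commensurators and bireversible automata}

Two subgroups of a group $\Lambda$ are \emph{commensurable} if their intersection has finite index in both.
The commensurator $\Comm_\Lambda(G)$ of a subgroup $G$ is the group of all $\gamma\in\Lambda$ for which $\gamma G\gamma^{-1}$ is commensurable with $G$.
If it equals $\Lambda$, then $G$ is \emph{commensurated}.

Unless stated otherwise, $G$ is a group with a finite symmetric generating set $S\not\ni1$, and $X$ is the corresponding Cayley graph, without labels or multiple edges.
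We abbreviate $\CC=\Comm_{\Aut(X)}(G)$ and $\CC_1=\CX$.
As $G$ acts freely and transitively on the vertices, each element of $\CC$ can be written uniquely as $gc$ with $g\in G$ and $c\in\CC_1$.

\begin{defn}
A \emph{bireversible automaton} $\M=(A,Q,\lambda,\rho)$ consists of finite sets $A$ (the alphabet) and $Q$ (the states), and of maps $\lambda\colon Q\times A\to A$ and $\rho\colon Q\times A\to Q$, such that all the maps $\lambda(q,\cdot)$, all the maps $\rho(\cdot,a)$ and the map $(\lambda,\rho)\colon Q\times A\to A\times Q$ are bijective.
Its \emph{connected components} are the orbits in $Q$ of the group generated by the permutations $\rho(\cdot,a)$.
\end{defn}

In state $q$, the automaton reads a letter $a$, writes $\lambda(q,a)$ and passes to the state $\rho(q,a)$.
Each state thereby defines a permutation of $A^\N$, and these permutations generate the bireversible group $G_\M$.
A disjoint union of bireversible automata over the same alphabet is bireversible.
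So is the power $\M^k$, obtained by connecting $k$ copies of $\M$ in series, whose states $(q_1,\dots,q_k)\in Q^k$ act as the products $q_1\cdots q_k$.

\begin{thm}[\cite{MNS,GM,BK}; see {\cite[Section 2]{Fra25}}]\label{thm:tree}
Let $\M=(A,Q,\lambda,\rho)$ be a bireversible automaton, and let $T$ be the Cayley tree of the free group $F_A$.
Then $G_\M$ embeds in $\CC_1^T(F_A)$ in such a way that $F_AG_\M$ is a subgroup of $\Aut(T)$, in which
\[qa=\lambda(q,a)\rho(q,a)\qquad\text{for all }q\in Q,\ a\in A.\]
\end{thm}

\subsection{The scale}

Let $G$ be a commensurated subgroup of any group $\Lambda$.
For $V\leq\Lambda$ commensurable with $G$ and $\gamma\in\Lambda$, set
\[\iota_V(\gamma)=|V\gamma V/V|=[V:V\cap\gamma V\gamma^{-1}].\]
Since $V\gamma\delta V\subseteq(V\gamma V)(V\delta V)$, the function $\iota_V$ is submultiplicative.
If $W\leq V$ has index $k$, then $k^{-1}\iota_V\leq\iota_W\leq k\,\iota_V$.
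Hence any two of these functions agree up to a bounded factor, and the number
\begin{equation}\label{eq:scale}
s(\gamma)=\lim_{n\to\infty}\iota_V(\gamma^n)^{1/n}=\inf_{n\geq1}\iota_V(\gamma^n)^{1/n}
\end{equation}
does not depend on $V$.
It is called the \emph{scale} of $\gamma$.

\begin{thm}[Willis \cite{Wil94,Wil01}, M\"oller {\cite[Theorem 7.7]{Mol}}]\label{thm:scale}
For every $\gamma\in\Lambda$, there is a subgroup $V\leq\Lambda$ commensurable with $G$ such that $s(\gamma)=\iota_V(\gamma)$.
In particular, $s(\gamma)$ is a positive integer.
\end{thm}

The references prove this for compact open subgroups of a totally disconnected locally compact group.
To obtain the form above, apply them to the closure of the image of $\Lambda$ in $\Sym(\Lambda/G)$.
This group is totally disconnected and locally compact, and $G$ is the preimage of one of its compact open subgroups.
By density, taking preimages in $\Lambda$ preserves the indices between compact open subgroups.

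\subsection{Length functions and distortion}

For a finitely generated group $\Lambda$, we write $|\cdot|_\Lambda$ for some choice of word length, and we write $|\cdot|_Q$ for the word length with respect to a specific set $Q\cup Q^{-1}$.
The \emph{distortion} of a finitely generated subgroup $P\leq\Lambda$ is the function
\[n\mapsto\max\{|x|_P\mid x\in P,\ |x|_\Lambda\leq n\},\]
and $P$ is \emph{undistorted} if this function is $O(n)$.
As in \cite{Fra25}, a finitely generated subgroup of an arbitrary group is called undistorted if it is undistorted in every finitely generated subgroup that contains it.

A \emph{length function} on a group is a non-negative function $\ell$ with $\ell(1)=0$, $\ell(x^{-1})=\ell(x)$ and $\ell(xy)\leq\ell(x)+\ell(y)$.
On a finitely generated subgroup, it is bounded by a multiple of the word length.
Its \emph{translation length} $\tau(x)=\lim\ell(x^n)/n$ is invariant under conjugation, is subadditive on commuting elements, and satisfies $\tau\leq\ell$ and $\tau(x^k)=|k|\tau(x)$.
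The following lemma is standard (compare \cite{Con,Bes,But}).

\begin{lemma}\label{lem:norm}
Let $\tau$ be a translation length on a torsion-free abelian group $M$ of finite rank, with $\tau(x)\geq1$ for all $x\neq1$.
Then $M$ is finitely generated, and there is a constant $C$ such that $|x|_M\leq C\tau(x)$ for all $x\in M$.
\end{lemma}
\begin{proof}
Write $M$ additively, with $\Z^r\leq M\leq\mathbb{Q}^r$.
By homogeneity and then by continuity, $\tau$ extends to a seminorm on $\R^r$.
Suppose that it vanishes at some $v\neq0$.
By the pigeonhole principle, there are arbitrarily large integer multiples of $v$ arbitrarily close to $\Z^r$.
The nearby points of $\Z^r$ are non-zero and have arbitrarily small seminorm, which is impossible.
So $\tau$ is a norm, and $M$ is a discrete subgroup of $\R^r$.
Both assertions follow.
\end{proof}

\subsection{A linear automaton}\label{subsec:linear}

The next automaton appears in all our examples.
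Let $m\geq2$ be a power of a prime $p$, and let $R=\Z/m\Z$.
We identify $R^\N$ with $R[[z]]$ and put $\alpha=(1-z)^{-1}$, so that multiplication by $\alpha$ replaces a sequence by its partial sums.
Let $\mathcal{T}_m$ have alphabet $R^2$, state set $R$, and
\[\lambda(q,(x,y))=(q+x+y,\,-x),\qquad\rho(q,(x,y))=q+x.\]
The maps $\lambda(q,\cdot)$ and $\rho(\cdot,a)$ are bijective, and from the output and the new state one recovers $x$, then $q$, then $y$.
So $\mathcal{T}_m$ is bireversible.
Its state $0$ acts on $R[[z]]^2$ as the matrix
\begin{equation}\label{eq:t}
t=\begin{pmatrix}\alpha&1\\-1&0\end{pmatrix},\qquad\text{which satisfies}\quad t+t^{-1}=\alpha I.
\end{equation}
Reducing modulo $p$, we see from the following lemma that $t$ has infinite order.

\begin{lemma}\label{lem:trace}
Let $h\in\mathrm{SL}_2(\F_p[[z]])$ have non-constant trace.
Then $\det\varphi(h)\neq0$ for every non-zero Laurent polynomial $\varphi\in\F_p[Y^{\pm1}]$.
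In particular, $h$ has infinite order.
\end{lemma}
\begin{proof}
Otherwise, some eigenvalue $\mu$ of $h$ is algebraic over $\F_p$, and so is the trace $\mu+\mu^{-1}$.
But non-constant power series are transcendental over $\F_p$.
\end{proof}

\section{A uniform bound for cyclic subgroups}\label{sec:cyclic}

In this section, we introduce two length functions on the commensurator $\CC$ and use them to prove Theorem \ref{A}.
For $\gamma\in\CC$, let
\[d(\gamma)=d_X(1,\gamma\cdot1),\qquad\ell(\gamma)=\log_2\iota_G(\gamma),\qquad\tau(\gamma)=\log_2s(\gamma).\]

\begin{lemma}\label{lem:proper}
\begin{enumerate}
\item $d$ is a length function, constant on the double cosets $\CC_1\gamma\CC_1$, and $d(g)=|g|_S$ for $g\in G$.
\item $\ell$ is a length function, constant on the double cosets $G\gamma G$, and $\tau$ is its translation length.
\item\label{it:finite} For every $n$, only finitely many $\gamma\in\CC$ satisfy $d(\gamma)\leq n$ and $\ell(\gamma)\leq n$.
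\end{enumerate}
\end{lemma}
\begin{proof}
In the first two items, only the symmetry of $\ell$ needs an argument.
The index $\iota_G(\gamma)$ is the number of orbits of $G\cap\gamma G\gamma^{-1}$ on the vertices of $X$.
The conjugate subgroup $\gamma^{-1}G\gamma\cap G$ has the same number of orbits, so $\iota_G(\gamma^{-1})=\iota_G(\gamma)$.

For the last item, write $\gamma=gc$ with $g\in G$ and $c\in\CC_1$.
Then $|g|_S\leq n$, and $K=G\cap c^{-1}Gc$ has index at most $2^n$ in $G$.
For $x\in G$, define $\pi_x\colon S\to S$ by $c\cdot(xa)=(c\cdot x)\pi_x(a)$.
If $k\in K$, then $k'=ckc^{-1}$ lies in $G$ and $c\cdot(ky)=k'(c\cdot y)$ for every vertex $y$, whence $\pi_{kx}=\pi_x$.
Since $c$ fixes $1$ and $X$ is connected, $c$ is determined by $K$ and by the map $Kx\mapsto\pi_x$.
A finitely generated group has finitely many subgroups of each finite index, so there are finitely many possibilities for $c$.
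\end{proof}

Combined with the integrality of the scale, this produces a gap in the values of $\tau$.

\begin{prop}\label{prop:gap}
Let $\gamma\in\CC$.
If a positive power of $\gamma$ lies in $G$, then $\tau(\gamma)=0$.
Otherwise, $\tau(\gamma)\geq1$.
In particular, $\tau(c)\geq1$ for every $c\in\CC_1$ of infinite order.
\end{prop}
\begin{proof}
The first assertion holds because $\ell$ vanishes on $G$.
Suppose that $\tau(\gamma)<1$.
By Theorem \ref{thm:scale}, there is a subgroup $V$ commensurable with $G$ such that $\iota_V(\gamma)=1$.
Then $\iota_V(\gamma^n)=1$ for all $n\in\N$, so the sequence $\ell(\gamma^n)$ is bounded.
Write $\gamma^n=g_nc_n$ with $g_n\in G$ and $c_n\in\CC_1$.
As $d(c_n)=0$ and $\ell(c_n)=\ell(\gamma^n)$, Lemma \ref{lem:proper} \ref{it:finite} gives $k<n$ with $c_k=c_n$.
Therefore $\gamma^{n-k}=g_ng_k^{-1}\in G$.
\end{proof}

\begin{thm}\label{thm:uniform}
Let $\M=(A,Q,\lambda,\rho)$ be a bireversible automaton whose connected components have at most $\kappa\geq2$ states.
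If $g\in G_\M$ has infinite order, then $|g^n|_Q\geq n/\log_2\kappa$ for all $n\in\N$.
If $\kappa=2^k$, there are $\M$ and $g$ for which equality holds for all multiples $n$ of $k$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:tree}, we may apply the above with $G=F_A$ and $G_\M\leq\CC_1$.
For $q\in Q$ and $a\in A$, we have $F_Aqa=F_A\rho(q,a)$.
Since $\rho(\cdot,a)$ permutes each connected component, $F_AqF_A$ is the union of the cosets $F_Aq'$ with $q'$ in the component of $q$.
Hence $\ell(q)=\ell(q^{-1})\leq\log_2\kappa$, and Proposition \ref{prop:gap} gives
\[n\leq\tau(g^n)\leq\ell(g^n)\leq|g^n|_Q\log_2\kappa.\]

For the second assertion, let $\M$ be the disjoint union of $\mathcal{T}_2$ and $\mathcal{T}_2^k$, whose components have at most $2^k$ states.
The element $t$ of \eqref{eq:t} has infinite order, and $t^k$ is defined by a state of $\M$.
So $|t^{kj}|_Q\leq j$ for all $j\in\N$, which matches the lower bound.
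\end{proof}

\section{Solvable subgroups of commensurators}\label{sec:solvable}

We now turn to Theorems \ref{B} and \ref{D}.
Both depend on the next proposition.
It is closely related to the theorem of Shalom and Willis \cite{SW} that polycyclic groups are virtually flat, but in our setting it has a short direct proof.

\begin{prop}\label{prop:derived}
Every virtually polycyclic subgroup $P\leq\CC$ has a polycyclic subgroup $P_0$ of finite index such that $[P_0,P_0]\leq G$.
\end{prop}
\begin{proof}
We use two standard facts: a polycyclic group is virtually torsion-free, and if it is infinite, it has a non-trivial free abelian normal subgroup \cite[5.4.15]{Rob}.

Consider the pairs $(P_0,N)$ in which $P_0$ is a polycyclic subgroup of finite index in $P$ and $N$ is a normal subgroup of $P_0$ contained in $G$.
Choose one for which the Hirsch length of $N$ is maximal, and put $\overline{P}=P_0/N$.
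We are free to replace $\overline{P}$ by a subgroup of finite index and $P_0$ by its preimage, so we may assume that $\overline{P}$ is torsion-free.
Since $N\leq G$, the functions $\ell$ and $\tau$ descend to $\overline{P}$.

Among the abelian subgroups of $\overline{P}$ whose normaliser has finite index, choose $M$ of maximal rank.
We may assume that $M$ is normal.
Then $M_0=\{x\in M\mid\tau(x)=0\}$ is a finitely generated abelian normal subgroup of $\overline{P}$.
By Proposition \ref{prop:gap}, there is $k\geq1$ such that the preimage in $P_0$ of $\{x^k\mid x\in M_0\}$ is contained in $G$.
This preimage is normal, so the choice of $N$ forces $M_0=1$.

Thus $\tau\geq1$ on $M\setminus\{1\}$.
As $\tau$ is invariant under conjugation, Lemma \ref{lem:norm} shows that each element of $M$ has finitely many conjugates in $\overline{P}$.
The centraliser of $M$ therefore has finite index, and we may assume that $M$ is central.

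Suppose that $\overline{P}/M$ is infinite, and let $M'/M$ be a non-trivial free abelian normal subgroup of it.
For $x,y\in M'$, the commutator $[x,y]\in M$ is central, so $[x,y]^{n^2}=[x^n,y^n]$ and
\[n^2\tau([x,y])\leq2n(\ell(x)+\ell(y))\qquad\text{for all }n\in\N.\]
Hence $[x,y]\in M_0=1$.
So $M'$ is abelian, normal and of larger rank than $M$, a contradiction.
We conclude that $M$ has finite index in $\overline{P}$, and its preimage is the required subgroup.
\end{proof}

To pass from polycyclic groups to solvable groups, we need to control torsion.

\begin{lemma}\label{lem:torsion}
The group $\CC_1$ is residually finite, and each of its infinite abelian torsion subgroups contains an infinite elementary abelian $p$-group for some prime $p$.
\end{lemma}
\begin{proof}
Residual finiteness comes from the actions on the finite balls centred at $1$.
An automorphism of prime order $p>|S|$ that fixes a vertex also fixes its neighbours, and hence all of $X$, which is absurd.
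So an infinite abelian torsion subgroup of $\CC_1$ has an infinite $p$-component for some $p\leq|S|$.
An abelian $p$-group with finitely many elements of order $p$ is a finite direct sum of cyclic groups and Pr\"ufer groups \cite[4.3.13]{Rob}, so it is finite if it is residually finite.
This component therefore has infinitely many elements of order $p$.
\end{proof}

By Theorem \ref{thm:tree}, the following statement includes the case of bireversible groups.

\begin{thm}\label{thm:solvable}
Let $P\leq\CC_1$ be a virtually solvable subgroup that contains no direct sum of infinitely many copies of a non-trivial cyclic group.
Then $P$ is finitely generated, virtually abelian and undistorted in $\CC$.
\end{thm}
\begin{proof}
Let $M\leq P$ be abelian.
By Lemma \ref{lem:torsion}, its torsion subgroup is finite, say of order $e$.
The image of the endomorphism $x\mapsto x^e$ of $M$ is torsion-free, and it has finite rank by hypothesis.
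It is finitely generated by Proposition \ref{prop:gap} and Lemma \ref{lem:norm}, and therefore so is $M$.

By a theorem of Mal'cev \cite[15.2.1]{Rob}, a solvable group whose abelian subgroups are finitely generated is polycyclic.
So Proposition \ref{prop:derived} applies to $P$, and $[P_0,P_0]\leq G\cap\CC_1=1$.
Thus $P$ has a finitely generated free abelian subgroup $Z$ of finite index.
If $\Lambda\leq\CC$ is finitely generated and contains $P$, then Lemma \ref{lem:norm} gives constants $C$ and $C'$ such that
\[|x|_Z\leq C\tau(x)\leq C\ell(x)\leq C'|x|_\Lambda\qquad\text{for all }x\in Z.\]
Hence $Z$ and $P$ are undistorted in $\Lambda$.
\end{proof}

For subgroups that do not fix a vertex, we must separate the two factors of $\CC=G\,\CC_1$.
We do so with a pigeonhole argument of the kind used to find periodic flats in products of trees.

\begin{lemma}\label{lem:split}
Let $B\leq\CC$ be a finitely generated subgroup with $[B,B]\leq G$.
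For every $\gamma\in B$, there are $k\geq1$ and $c\in\CC_1$ such that $c$ centralises $B$ and $\gamma^k\in Gc$.
\end{lemma}
\begin{proof}
Write $\gamma^n=g_nc_n$ with $g_n\in G$ and $c_n\in\CC_1$.
For $\delta\in B$, the element
\[c_n\delta c_n^{-1}=g_n^{-1}[\gamma^n,\delta]\,\delta\,g_n\]
belongs both to $\CC_1\delta\CC_1$ and to $G\delta G$.
By Lemma \ref{lem:proper}, it takes finitely many values as $n$ varies.
Applying this to a finite generating set of $B$, we find $j<n$ such that $c=c_j^{-1}c_n$ centralises $B$.
Then $c=\gamma^jc\gamma^{-j}=g_jg_n^{-1}\gamma^{n-j}$, so $\gamma^{n-j}\in Gc$.
\end{proof}

\begin{thm}\label{thm:fullCommensurator}
Let $P\leq\CC$ be virtually polycyclic.
\begin{enumerate}
\item\label{it:product} There are commuting subgroups $K\leq G$ and $Z\leq\CC_1$, with $Z$ free abelian of finite rank, and a polycyclic subgroup $P_1$ of finite index in $P$, such that $P_1\leq K\times Z$ and $P_1$ projects onto $K$.
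\item\label{it:undistorted} If $K$ is undistorted in $G$, then $P$ is undistorted in $\CC$.
\end{enumerate}
Consequently, all cyclic (respectively finitely generated abelian, polycyclic) subgroups of $\CC$ are undistorted if and only if the same holds in $G$.
\end{thm}
\begin{proof}
\ref{it:product}
Let $P_0=\langle\gamma_1,\dots,\gamma_r\rangle$ be given by Proposition \ref{prop:derived}, and put $B_0=P_0$.
For $i=1,\dots,r$, apply Lemma \ref{lem:split} to $\gamma_i\in B_{i-1}$ to obtain $c_i\in\CC_1$, and put $B_i=\langle B_{i-1},c_i\rangle$.
This is legitimate, since adjoining a central element does not change the derived subgroup.
The group $Z_0=\langle c_1,\dots,c_r\rangle$ is central in $B_r$, and it meets $K_0=B_r\cap G$ trivially.
The product $K_0\times Z_0$ contains $[B_r,B_r]$, every $c_i$, and a positive power of every $\gamma_i$.
So it has finite index in $B_r$.
It remains to choose a torsion-free subgroup $Z$ of finite index in $Z_0$, to set $P_1=P_0\cap(K_0\times Z)$, and to let $K$ be the projection of $P_1$ to $K_0$.

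\ref{it:undistorted}
Choose $Z'\leq Z$ such that $Z'\cap P_1=1$ and $(P_1\cap Z)Z'$ has finite index in $Z$.
Since $P_1Z=K\times Z$, the direct product $P_1\times Z'$ has finite index in $K\times Z$.
In particular, $P_1$ is undistorted in $K\times Z$.

Now let $\Lambda\leq\CC$ be a finitely generated subgroup containing $P$.
If $\gamma=gc\in P_1$ with $g\in K$ and $c\in Z$, then
\[|g|_S=d(\gamma)\qquad\text{and}\qquad|c|_Z\leq C\tau(c)\leq C\ell(c)=C\ell(\gamma),\]
where $C$ is given by Lemma \ref{lem:norm}.
Both $d$ and $\ell$ are bounded on $\Lambda$ by a multiple of the word length.
If $K$ is undistorted in $G$, it follows that $|\gamma|_{K\times Z}$, and hence $|\gamma|_{P_1}$, is bounded by a multiple of $|\gamma|_\Lambda$.

For the last assertion, note that $K$ is a quotient of a subgroup of $P$, so it is cyclic, finitely generated abelian or polycyclic whenever $P$ is.
This proves one implication, and the other holds because $G$ is a finitely generated subgroup of $\CC$.
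\end{proof}

\section{Distorted lamplighter groups}\label{sec:lamplighter}

In this section, we prove Theorem \ref{C}.
The idea is to build a group in which a translation by a sequence of period $m^{i+1}$ can be obtained from ten translations by a sequence of period $m^i$, however large $m$ is.

Let $m$, $p$, $R$ and $\alpha$ be as in Section \ref{subsec:linear}.
Our alphabet is the free $R$-module $A=R\times R^R$.
We write letters as $(x,w)$ with $w=(w_j)_{j\in R}$, and we denote by $b$ and $e_j$ the basis vectors corresponding to the coordinates $x$ and $w_j$.
Let $\theta$ be the automorphism $e_j\mapsto e_{j+1}$ of $R^R$, which has order $m$.
Let $\M$ be the disjoint union of the following automata over $A$:
\begin{enumerate}
\item for each permutation of $A$, the automaton with one state that applies this permutation to every letter;
\item the automaton $\mathcal{T}_m$, acting on the coordinates $(x,w_0)$ and leaving the others unchanged;
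\item the automaton $\mathcal{U}$ with state set $R$ and
\[\lambda(q,(x,w))=(x,\theta^qw),\qquad\rho(q,(x,w))=q+x.\]
\end{enumerate}
Each of them is bireversible; for $\mathcal{U}$, the output and the new state determine $x$, then $q$, then $w$.
Let $Q$ be the state set of $\M$ and let $H=G_\M$.
We denote by $t$ and $u$ the elements of $H$ defined by the state $0$ of $\mathcal{T}_m$ and of $\mathcal{U}$, respectively.

For $\xi\in A^\N$, let $\tr(\xi)$ be the translation of $A^\N$ by $\xi$.
If $h$ is an additive bijection of $A^\N$, then
\begin{equation}\label{eq:conj}
h\,\tr(\xi)\,h^{-1}=\tr(h\xi).
\end{equation}
Let $y_i=(1-z^{m^i})^{-1}\in R[[z]]$ be the indicator sequence of the multiples of $m^i$, and let $g_i=\tr(y_ib)$.

\begin{lemma}\label{lem:short}
For every $i\in\N$, we have $g_i\in H$ and $|g_i|_Q\leq3\cdot10^i-2$.
\end{lemma}
\begin{proof}
The translation $g_0$ adds $b$ to every letter, so it is one of the generators.
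Suppose that $g_i\in H$, and let $L=|g_i|_Q$.

For $x\in R^\N$, let $\Sigma x$ be the sequence whose $k$-th term is $x_0+\dots+x_{k-1}$.
On sequences, $u(x,w)=(x,\theta^{\Sigma x}w)$, where the power of $\theta$ is taken position by position.
The element $v=g_i^{-1}ug_iu^{-1}$ therefore acts by
\[(x,w)\mapsto(x,\theta^{-\Sigma x}w)\mapsto(x+y_i,\theta^{-\Sigma x}w)\mapsto(x+y_i,\theta^{\Sigma y_i}w)\mapsto(x,\theta^{\Sigma y_i}w).\]
The exponent no longer depends on $x$, so $v$ is additive.
Moreover, $|v|_Q\leq2L+2$.

The translation $\tr(y_ie_0)$ is the conjugate of $g_i$ by the generator exchanging the coordinates $x$ and $w_0$, so it has length at most $L+2$.
At the position $jm^i$, the sequence $\Sigma y_i$ takes the value $j\bmod m$.
By \eqref{eq:conj}, we thus have $v\,\tr(y_ie_0)\,v^{-1}=\tr(\xi)$, where $\xi$ takes the value $e_{j\bmod m}$ at each position $jm^i$ and vanishes elsewhere.
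This translation has length at most $5L+6$, and the $w_0$-coordinate of $\xi$ is $y_{i+1}$.

Finally, let $\phi$ be the generator $(x,w)\mapsto(x+w_0,w)$.
Then
\[[\phi,\tr(\xi)]=\tr(\phi\xi-\xi)=\tr(y_{i+1}b)=g_{i+1}.\]
Hence $g_{i+1}\in H$ and $|g_{i+1}|_Q\leq10L+14$, and the bound follows by induction.
\end{proof}

\begin{thm}\label{thm:lamplighter}
Let $f=g_0^{m/p}$.
The subgroup $P=\langle t,f\rangle$ of $H$ is isomorphic to $C_p\wr\Z$, and there is $\varepsilon>0$ such that its distortion is at least $\varepsilon n^{\log_{10}m}$ for all large $n$.
\end{thm}
\begin{proof}
The $R[[z]]$-module $\frac{m}{p}R[[z]]$ is isomorphic to $\F_p[[z]]$.
We use this to identify with $\F_p[[z]]^2$ the group of translations by multiples of $m/p$ in the coordinates $(x,w_0)$.
Then $f$ becomes the vector $(\alpha,0)$, and by \eqref{eq:conj}, conjugation by $t$ becomes the reduction modulo $p$ of the matrix \eqref{eq:t}.
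By Lemma \ref{lem:trace}, the map $\varphi\mapsto\varphi(t)(\alpha,0)$ is injective on $\F_p[Y^{\pm1}]$.
Since $t$ has infinite order and fixes the zero sequence, none of its non-zero powers is a translation.
Therefore
\[P\cong\F_p[Y^{\pm1}]\rtimes\Z=C_p\wr\Z,\]
with $f$ corresponding to the polynomial $1$ and $t$ acting as multiplication by $Y$.

Consider the element of $P$ given by $\varphi_i=(Y+Y^{-1})^{m^i-1}$.
Since $\varphi_i$ involves the monomial $Y^{m^i-1}$, any word in $t$ and $f$ representing it has at least $m^i$ letters.
On the other hand, \eqref{eq:t} and the identity $(1-z)^{m^i}=1-z^{m^i}$ in $\F_p[[z]]$ give
\[\varphi_i(t)(\alpha,0)=(\alpha^{m^i},0)=(y_i,0).\]
So this element is $g_i^{m/p}$, whose length in $H$ is at most $3m\cdot10^i$ by Lemma \ref{lem:short}.
Thus the distortion at $3m\cdot10^i$ is at least $m^i$, and the estimate follows by monotonicity.
\end{proof}

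As $m$ is an arbitrary power of $p$, this proves the first part of Theorem \ref{C}.
It also locates the exact limit of Theorem \ref{thm:solvable}.
Recall that a \emph{section} of a group is a quotient of one of its subgroups.

\begin{cor}\label{cor:threshold}
Let $\mathbf{P}$ be a class of finitely generated solvable groups that is closed under isomorphisms and finitely generated sections.
The following are equivalent:
\begin{enumerate}
\item in every bireversible group, all subgroups belonging to $\mathbf{P}$ are undistorted;
\item every group in $\mathbf{P}$ has finite rank.
\end{enumerate}
\end{cor}
\begin{proof}
The second condition implies the first by Theorem \ref{thm:solvable}.
Conversely, Kropholler \cite{Kro} proved that a finitely generated solvable group of infinite rank has a section isomorphic to $C_p\wr\Z$ for some prime $p$.
So if the second condition fails, the first fails by Theorem \ref{thm:lamplighter}.
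\end{proof}

The same group shows that the second alternative of Theorem \ref{B} also occurs without torsion.

\begin{prop}\label{prop:infiniteRank}
The group $H$ contains a free abelian group of infinite rank.
\end{prop}
\begin{proof}
For an $R$-linear operator $r$ on $R^\N$ and two distinct coordinates $j,k$ of $A$, let $E_{jk}(r)$ be the transformation of $A^\N$ that adds to the coordinate $j$ the image under $r$ of the coordinate $k$.
Since $H$ contains all permutations of the coordinates, the set $\mathcal{R}$ of operators $r$ with $E_{jk}(r)\in H$ does not depend on $j$ and $k$.
There are at least three coordinates, and $[E_{jk}(r),E_{kl}(r')]=E_{jl}(rr')$ for distinct $j,k,l$.
So $\mathcal{R}$ is a ring, and it contains $1$.

The conjugate of $E_{x,w_1}(1)$ by $t$ is $E_{x,w_1}(\alpha)E_{w_0,w_1}(-1)$, so $\alpha\in\mathcal{R}$.
Let $\mu_i$ be the operator of termwise multiplication by $y_i$, and let $\psi\in H$ be given by the permutation $(x,w)\mapsto(x,w+xw_1e_0)$ of $A$.
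Then $g_i^{-1}\psi g_i\psi^{-1}=E_{w_0,w_1}(\mu_i)$, so $\mu_i\in\mathcal{R}$.

The operator $\pi_i=\mu_i-\mu_{i+1}$ is the projection onto the infinite set $I_i$ of positions divisible by $m^i$ but not by $m^{i+1}$.
The element
\[h_i=E_{jk}(\pi_i\alpha\pi_i)E_{kj}(\pi_i)\in H\]
reads and modifies only the positions in $I_i$.
Once these are enumerated in increasing order, it acts on them as the matrix $\left(\begin{smallmatrix}1+\alpha&\alpha\\1&1\end{smallmatrix}\right)$, which has infinite order by Lemma \ref{lem:trace}.
The sets $I_i$ are pairwise disjoint, so the elements $h_i$ form a basis of a free abelian group.
\end{proof}

Our results leave open the case of finitely generated torsion-free solvable subgroups of infinite rank, of which we know no example.

\begin{qu}
Is every finitely generated torsion-free solvable subgroup of a bireversible group virtually abelian?
In particular, can a bireversible group contain $\Z\wr\Z$?
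\end{qu}

\section{Solvable bireversible groups}\label{sec:normal}

In this last section, we show that a torsion-free solvable group of infinite rank cannot, at least, be the whole of a bireversible group.
The free monoid in the next proof comes from the tree that M\"oller \cite{Mol} associates with a subgroup realising the scale.

\begin{thm}\label{thm:normal}
Let $H_0$ be a subgroup of finite index in a bireversible group.
Every locally nilpotent normal subgroup of $H_0$ is a torsion group.
\end{thm}
\begin{proof}
Let $H_0$ have finite index in $G_\M$, and let $\Lambda=F_AG_\M\leq\Aut(T)$ be as in Theorem \ref{thm:tree}.
The subgroup $F_A$ is commensurated in $\Lambda$.
So is $G_\M$, being a vertex stabiliser for the action of $\Lambda$ on the locally finite tree $T$, and hence so is $H_0$.

Suppose that a locally nilpotent subgroup $N\trianglelefteq H_0$ contains an element $x_1$ of infinite order.
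By Proposition \ref{prop:gap}, its scale $s$ with respect to $F_A$ is at least $2$.
Theorem \ref{thm:scale} provides $V\leq\Lambda$, commensurable with $F_A$, such that $Vx_1V$ consists of exactly $s$ left cosets of $V$.
Choose $v\in V$ with $vx_1V\neq x_1V$, put $x_2=vx_1v^{-1}$, and complete $x_1,x_2$ to a set of representatives $x_1,\dots,x_s$ of these cosets.
By induction,
\[Vx_1^nV\subseteq(Vx_1V)^n=\bigcup_{i_1,\dots,i_n}x_{i_1}\cdots x_{i_n}V.\]
By \eqref{eq:scale}, the left-hand side contains at least $s^n$ cosets.
So the $s^n$ products $x_{i_1}\cdots x_{i_n}$ are pairwise distinct.
In particular, $\langle x_1^k,x_2^k\rangle$ has exponential growth for every $k\geq1$.

The group $H_1=H_0\cap vH_0v^{-1}$ has finite index in both $H_0$ and $vH_0v^{-1}$, so it contains $x_1^k$ and $x_2^k$ for some $k\geq1$.
These elements lie respectively in $N\cap H_1$ and $vNv^{-1}\cap H_1$, which are locally nilpotent normal subgroups of $H_1$.
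By the Hirsch--Plotkin theorem \cite[12.1.2]{Rob}, the product of two such subgroups is locally nilpotent.
Hence $\langle x_1^k,x_2^k\rangle$ is nilpotent and has polynomial growth, a contradiction.
\end{proof}

\begin{cor}\label{cor:solvableBir}
Every infinite virtually solvable bireversible group contains an infinite elementary abelian $p$-group for some prime $p$.
In particular, it is neither virtually torsion-free nor of finite rank.
\end{cor}
\begin{proof}
Choose a solvable subgroup $H_0$ of finite index with minimal derived length, and let $N$ be the last non-trivial term of its derived series.
If $N$ were finite, then by residual finiteness some subgroup of finite index in $H_0$ would meet $N$ trivially, and it would have smaller derived length.
So $N$ is an infinite abelian normal subgroup of $H_0$.
It is a torsion group by Theorem \ref{thm:normal}, and Lemma \ref{lem:torsion} applies.
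\end{proof}

We end with the announced extension of \cite[Corollary B]{Fra25}, in which the proper quotients were required to be virtually nilpotent.

\begin{cor}\label{cor:locallyFinite}
Let $G$ be a finitely generated group all of whose proper quotients are virtually solvable of finite rank.
Then either $G$ is an infinite bireversible group, or $\CX$ is locally finite for every Cayley graph $X$ of $G$.
The latter holds whenever $G$ is itself virtually solvable of finite rank.
\end{cor}
\begin{proof}
If $\CX$ is not locally finite, then $G$ has an infinite bireversible quotient \cite[Theorem A and Section 3]{Fra25}.
By Corollary \ref{cor:solvableBir}, this quotient is not virtually solvable of finite rank.
It is therefore $G$ itself, which proves both assertions.
\end{proof}

\end{document}
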